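# Linear Temporal Logic with Team Semantics Captures Third-Order Arithmetic on Reactive Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under team semantics, a formula of linear temporal logic (LTL) is evaluated on a set of traces and so defines a hyperproperty. Lück showed that model checking for LTL(∼), the synchronous variant with Boolean negation, is as hard as third-order arithmetic. This does not tell us which hyperproperties the logic defines. On a single trace, for instance, it is just LTL.

We determine its expressive power on reactive systems. On sets of traces with one unconstrained input bit, LTL(∼) defines exactly the hyperproperties definable in third-order arithmetic, and the modality F suffices. On such systems it therefore subsumes HyperLTL and its second-order extensions. We also classify the model checking problem of every fixed finite system: it is in P, TOWER-complete, or equivalent to second- or third-order arithmetic, depending only on how fast the number of trace prefixes grows. Finally, we answer Lück's question on stutter-invariance.

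## 1 Introduction

LTL [12] describes the executions of a system one at a time. Requirements such as noninterference compare several executions, and are modelled as *hyperproperties*, that is, as classes of sets of traces [4]. Most logics for hyperproperties add variables to LTL. HyperLTL [3] quantifies over traces, HyperQPTL⁺ [6] also over propositions, and second-order HyperLTL [1] over sets of traces.

Team semantics, introduced for LTL by Krebs et al. [9], works without variables. A formula is evaluated on a set of traces, called a *team*. Time advances on all traces together, and disjunction splits the team in two. Adding Boolean negation ∼ gives the logic LTL(∼). Lück [10] proved that its model checking and satisfiability problems are equivalent to third-order arithmetic. The same is now known for second-order HyperLTL [7] and for the equally expressive HyperQPTL⁺ [13].

Much less is known about what team formulas can express. Without ∼, team LTL and HyperLTL are incomparable [9]. Virtema et al. [18] translate several fragments of LTL(∼) into logics with trace quantifiers. Kontinen and Sandström [8] embed the full logic into first-order team logic, hence into second-order logic, and embed that into third-order arithmetic. These translations bound the logic from above. A converse cannot hold on all teams, since on singletons LTL(∼) cannot even count positions modulo two.

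The decidability frontier has been studied mainly by restricting formulas [9, 18]. Lück's lower bound builds a new structure for every instance, so it leaves open which *systems* are hard to check.

**Contributions.** A reactive system cannot refuse its inputs. Call a team *input-complete* for a proposition $p$ if it is non-empty and its projection to $p$ is closed under arbitrary changes after position $0$. For example, the traces of a Kripke structure, finite or infinite, form such a team if every state has a successor with $p$ and a successor without $p$. Nothing is assumed about the other propositions, and the team need not be topologically closed.

**Theorem 1.1.** *Let $\Phi$ be a finite set of propositions and $p\in\Phi$. On the teams over $\Phi$ that are input-complete for $p$, the following define the same properties:*

1. *third-order arithmetic with a free variable for the team,*
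2. *LTL(∼),*
3. *the fragment LTL(∼, F), whose only temporal operator is $\mathsf F$.*

*All translations are computable.*

The semantic clauses of HyperLTL, HyperQPTL⁺ and second-order HyperLTL can be written down in third-order arithmetic. So on input-complete teams, LTL(∼, F) subsumes all three logics. The embeddings of [8] also become equivalences there, which gives a Kamp-type theorem for team semantics.

The free input bit can be replaced by any finite system with uncountably many behaviours, and by no other finite system.

**Theorem 1.2.** *Let $\mathcal K$ be a finite structure over $I\subseteq\Phi$, where $\Phi$ is finite and non-empty. Consider the teams over $\Phi$ whose projection to $I$ contains the trace set $T(\mathcal K)$. On these teams, LTL(∼) defines every third-order property if and only if $T(\mathcal K)$ is uncountable.*

The same tools locate the decidability frontier on the side of systems. Let $g_{\mathcal K}(n)$ be the number of prefixes of length $n$ of traces of $\mathcal K$.

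**Theorem 1.3.** *Every finite structure $\mathcal K$ falls under exactly one row of the following table, and the row can be computed from $\mathcal K$.*

| $g_{\mathcal K}(n)$ | $\{\varphi\in\mathrm{LTL}(\sim) : T(\mathcal K)\models\varphi\}$ |
|---|---|
| bounded | in P |
| $\Theta(n)$ | TOWER-complete |
| $\Theta(n^r)$ for an integer $r\ge2$ | many-one equivalent to second-order arithmetic |
| $2^{\Theta(n)}$ | many-one equivalent to third-order arithmetic |

Lück showed that formulas without the operator $\mathsf X$ are stutter-invariant. He asked whether the converse holds, as it does for classical LTL [11].

**Theorem 1.4.** *Some stutter-invariant LTL(∼)-formula is not equivalent to any $\mathsf X$-free formula. However, on the teams that are stutter-equivalent to an input-complete team, every stutter-invariant formula is equivalent to one in LTL(∼, F).*

The obstacle to Theorem 1.1 is that a team formula can record a choice only by discarding traces. These traces belong to the very object that the formula has to describe. Our main step is a single split in which both halves commit to the same description of the *whole* team, and each half verifies the description on the traces it holds. Afterwards, the discarded traces can be read off from the gaps that the split has left.

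We borrow three ideas. Simulating quantifiers by shrinking disjoint parts of a team is due to Lück [10]. Choosing a bit by distributing two traces over a split appears in the path checking lower bound of [9]. Replacing relations by sets through a pairing function is classical; see, e.g., [5].

Section 3 treats stuttering. Section 4 shows how a reserved part of a team can evaluate second-order properties of the rest. Section 5 removes the reservation, adds third-order quantifiers, and proves Theorems 1.1 and 1.2. Section 6 proves Theorem 1.3.

## 2 Preliminaries

**Traces and teams.** Let $\mathbb N_+=\mathbb N\setminus\{0\}$. Fix a finite non-empty set $\Phi$ of propositions and let $\Sigma=\wp\Phi$. A *trace* is a word $t\in\Sigma^\omega$, and $t^i$ is its suffix from position $i$. A *team* is a set $T$ of traces, and $T^i=\{t^i:t\in T\}$.

Given $I\subseteq\Phi$, the *input* of a trace is its projection to $I$. An input *occurs* in $T$ if it is the input of a trace in $T$. The team $T$ *covers* a set $P$ of inputs if every member of $P$ occurs in $T$. If $I=\{p\}$, we write inputs as words over $\{0,1\}$.

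**Kripke structures.** A structure $\mathcal K$ is a labelled graph with one root in which every state has a successor. The team $T(\mathcal K)$ consists of the label sequences of its infinite paths from the root.

### 2.1 Team logic with negation

We use the syntax and semantics of [10]:

$$
\begin{array}{lll}
T\models q &\text{iff}& q\in t(0)\text{ for all }t\in T,\\
T\models\neg\varphi &\text{iff}& \{t\}\not\models\varphi\text{ for all }t\in T,\\
T\models{\sim}\varphi &\text{iff}& T\not\models\varphi,\\
T\models\varphi\wedge\psi &\text{iff}& T\models\varphi\text{ and }T\models\psi,\\
T\models\varphi\vee\psi &\text{iff}& T=S\cup S'\text{ for some }S\models\varphi\text{ and }S'\models\psi.
\end{array}
$$

The operators $\mathsf X,\mathsf F,\mathsf G,\mathsf U,\mathsf R$ have their usual meaning along the sequence $T^0,T^1,\dots$. For example, $T\models\mathsf F\varphi$ iff $T^i\models\varphi$ for some $i$. We use $\mathsf G$ freely in LTL(∼, F), since it equals ${\sim}\mathsf F{\sim}$, and $\neg\mathsf F\neg$ on single traces.

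A formula without ∼ is *classical*. On a singleton it has its ordinary LTL meaning [9]. For classical $\theta$ we put

$$T_\theta=\{t\in T:t\models\theta\},\qquad [\theta]_t=\{i:t^i\models\theta\}.$$

Boolean disjunction $\sqcup$, implication $\Rightarrow$ and equivalence $\Leftrightarrow$ are defined from $\wedge$ and ∼. We also use the following connectives from [10], where $\theta$ is classical.

| Notation | Definition | Holds in $T$ iff |
|---|---|---|
| $\exists^1\theta$ | ${\sim}\neg\theta$ | $T_\theta\ne\emptyset$ |
| $\theta\hookrightarrow\varphi$ | $\neg\theta\vee(\neg\neg\theta\wedge\varphi)$ | $T_\theta\models\varphi$ |
| $\exists^\subseteq_\theta\varphi$ | $\neg\neg\theta\vee\varphi$ | $T_{\neg\theta}\cup S\models\varphi$ for some $S\subseteq T_\theta$ |
| $\forall^\subseteq_\theta\varphi$ | ${\sim}\exists^\subseteq_\theta{\sim}\varphi$ | $T_{\neg\theta}\cup S\models\varphi$ for all $S\subseteq T_\theta$ |
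| $\exists^1_\theta\varphi$ | $\exists^\subseteq_\theta(\exists^1\theta\wedge\forall^\subseteq_\theta(\exists^1\theta\Rightarrow\varphi))$ | $T_{\neg\theta}\cup\{t\}\models\varphi$ for some $t\in T_\theta$ |

The subscript is omitted if $\theta=\top$.

### 2.2 Arithmetic

We code traces as sets of numbers, so that teams are third-order objects. A *third-order property* of teams is one defined by a formula $\Psi(\mathfrak a)$ of third-order arithmetic. It is *second-order* if $\Psi$ has no third-order quantifiers.

**Theorem 2.1** ([10, Section 4]). *From $\varphi\in\mathrm{LTL}(\sim)$ one can compute*

1. *a formula of third-order arithmetic that defines $\{T:T\models\varphi\}$;*
2. *a formula of second-order arithmetic that holds of an enumeration of a countable team $T$ iff $T\models\varphi$.*

Every third-order property can effectively be put in the form

$$\Psi(\mathfrak a_0)=Q_1\mathfrak a_1\cdots Q_n\mathfrak a_n\,\Theta(\mathfrak a_0,\dots,\mathfrak a_n),\tag{1}$$

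where the $\mathfrak a_j$ range over teams and $\Theta$ has no third-order quantifiers. To see this, pass to prenex form and code all third-order objects by teams, using pairing. Then replace each lower-order variable of the prefix by a team variable that $\Theta$ guards to be a singleton.

### 2.3 Traces of finite structures

The following is a form of the well-known growth dichotomy for regular languages [17].

**Lemma 2.2.** *For a finite structure $\mathcal K$, exactly one of the following holds. The case and the number $h$ can be computed.*

1. *$g_{\mathcal K}(n)=2^{\Theta(n)}$, and $T(\mathcal K)\supseteq u\{v,w\}^\omega$ for words with $|v|=|w|$ and $v\ne w$.*
2. *$g_{\mathcal K}(n)=\Theta(n^{h-1})$ for some $h\ge1$, and $T(\mathcal K)$ is a finite union of sets $u_1v_1^*\cdots u_{r-1}v_{r-1}^*u_rv_r^\omega$ with $r\le h$. If $h\ge2$, then $T(\mathcal K)\supseteq uv^*xw^\omega$. If $h\ge3$, then $T(\mathcal K)\supseteq uv^*xw^*yz^\omega$. Here $v,x,w,y,z$ have the same length, $x\ne v$ and $y\ne w$.*

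*Proof.* Apply the subset construction to the prefixes of $T(\mathcal K)$ and drop the empty set. By König's lemma, the infinite paths of the resulting deterministic automaton spell exactly $T(\mathcal K)$.

If some state has loops $v_1,w_1$ with different first letters, take $v=v_1w_1$ and $w=w_1v_1$. This gives case 1.

Otherwise each strongly connected component that contains a cycle is a simple cycle. Let $h$ be the largest number of cycles visited by one path. Up to boundedly many choices, a path is determined by the numbers of steps it spends on its cycles. This gives the growth rate and the finite union.

Suppose that a path visits cycles $C_1,C_2,C_3$ in this order. Let $d$ be a common multiple of their lengths that exceeds the number of states. Choose $s_1\in C_1$, a path $x$ of length $d$ from $s_1$ to some $s_2\in C_2$, and a path $y$ of length $d$ from $s_2$ to some $s_3\in C_3$. Let $u$ lead to $s_1$, and let $v,w,z$ be the loops of length $d$ at $s_1,s_2,s_3$. Determinism gives $x\neq v$ and $y\ne w$. The case of two cycles is the same. ∎

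In particular, $T(\mathcal K)$ is uncountable in case 1 and has a computable enumeration in case 2.

## 3 Stutter-Invariance and the Next Operator

A *stuttering function* of $T$ is a strictly increasing $f\colon\mathbb N\to\mathbb N$ with $f(0)=0$ such that every $t\in T$ is constant on every interval $[f(k),f(k+1))$. Put $T[f]=\{t\circ f:t\in T\}$. Teams $T,T'$ are *stutter-equivalent* if $T[f]=T'[f']$ for stuttering functions $f$ of $T$ and $f'$ of $T'$. A formula is *stutter-invariant* if it does not distinguish such teams. Every $\mathsf X$-free formula is stutter-invariant [10, Section 3].

*Proof of Theorem 1.4.* Consider

$$\mathit{swap}=\mathsf F\big(\exists^1(p\wedge\mathsf X\neg p)\wedge\exists^1(\neg p\wedge\mathsf Xp)\big).$$

It says that at some step one trace switches $p$ off while another switches it on. If $f$ is a stuttering function of $T$, labels can change only in the steps from $f(k+1)-1$ to $f(k+1)$. These changes are exactly the changes of $T[f]$ from $k$ to $k+1$. Hence $\mathit{swap}$ is stutter-invariant.

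The formula holds in the first and fails in the second of the teams

$$T=\{(0011)^\omega,(0101)^\omega\},\qquad S=\{(0001)^\omega,(0111)^\omega\}.$$

We show by induction on $\mathsf X$-free $\varphi$ that $T^i\models\varphi$ iff $S^i\models\varphi$, for all $i$.

Both $T^i$ and $S^i$ have two elements, and there is a bijection between them that preserves the first letter. Matched traces are stutter-equivalent, since both alternate infinitely often. So the corresponding singletons satisfy the same $\mathsf X$-free formulas. This settles propositions and $\neg$.

A split of $T^i$ is carried by the bijection to a split of $S^i$, and conversely. Each part is empty, a singleton, or the whole team, and in the last case the induction hypothesis applies. The steps for $\wedge$, ∼ and the temporal operators are immediate. Thus $\mathit{swap}$ has no $\mathsf X$-free equivalent.

For the second claim we use Theorem 1.1, whose proof does not depend on this section. It gives a formula of LTL(∼, F) that agrees with the given formula on input-complete teams. Both formulas are stutter-invariant, so they also agree on all teams stutter-equivalent to these. ∎

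## 4 From Second-Order Arithmetic to LTL(∼)

We reserve some traces, recognisable by their inputs, as working memory. With them we evaluate an arbitrary second-order property of the remaining traces.

### 4.1 Registers and banks

**Definition 4.1.** Let $P$ be a set of inputs. All formulas in this definition are classical and use only propositions from $I$.

- A *register* is a pair $(\rho,\mu)$ such that $\rho$ entails $\neg\mu\wedge\mathsf F\mu$, and for every $i\ge1$ some $t\in P_\rho$ has $[\mu]_t=\{i\}$. Its *content* in a team $S$ is $\bigcup_{t\in S_\rho}[\mu]_t$, a subset of $\mathbb N_+$.
- A *link of delay $L$* is a triple $(\rho,\alpha,\beta)$ with the following property. For every $i\ge1$ there is $a\in[i,i+L]$ such that, for infinitely many $b$, some $t\in P_\rho$ has $[\alpha]_t=\{a\}$ and $[\beta]_t=\{b\}$. Its *content* in $S$ is $\bigcup_{t\in S_\rho}[\alpha]_t\times[\beta]_t$.
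- A *bank of size $k$* consists of a link and $k$ pairs of registers. Its $2k+1$ formulas $\rho$ must be mutually exclusive. For each pair $(\rho^0,\mu^0),(\rho^1,\mu^1)$, the formula $\mathsf F\mu^0\wedge\mathsf F\mu^1$ must be unsatisfiable. The *region* of the bank is the disjunction $\gamma$ of all its formulas $\rho$.

A set $\Gamma$ of inputs is *spacious for $P$* if, for some fixed delay, one can compute banks of every size whose regions define subsets of $\Gamma$.

Registers come in pairs because an arbitrary trace may, after some time, look like a trace of a register. It cannot imitate both registers of a pair.

### 4.2 A monadic normal form

Consider formulas that speak about a team $S$ and a relation $E\subseteq\mathbb N^2$. Their variables range over subsets of $\mathbb N_+$, and they are built with Boolean connectives and quantifiers from these atoms:

- $\mathrm{Meet}(A,B)$, for distinct variables: $A\cap B\ne\emptyset$;
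- $\mathrm{Le}(A,B)$, for distinct variables: $a\le b$ for some $a\in A$ and $b\in B$;
- $\mathrm{Link}(A,B)$: $E\cap(A\times B)\ne\emptyset$;
- $\mathrm{Tr}_\sigma((A_q,B_q)_{q\in\Phi})$, for $\sigma\in\Sigma$: some $t\in S$ has $t(0)=\sigma$, and $A_q\subseteq[q]_t$ and $B_q\cap[q]_t=\emptyset$ for all $q$.

Fix a computable sequence $i_0,i_1,\dots$ in $\mathbb N_+$ in which every pair of positive integers occurs at consecutive places. Call $E$ *$L$-adequate* if $E=\{(a_n,b_n):n\in\mathbb N\}$ with $a_n\in[i_n,i_n+L]$ and $0<b_0<b_1<\cdots$.

**Lemma 4.2.** *From $L$ and a second-order property $\Psi$ one can compute a sentence $\chi$ of this language such that for all teams $S$:*

1. *if $\chi$ holds of $(S,E)$ for some $E$, then $\Psi(S)$;*
2. *if $\Psi(S)$, then $\chi$ holds of $(S,E)$ for every $L$-adequate $E$.*

*Proof.* Identify $\mathbb N$ with $\mathbb N_+$ by a shift. Addition and multiplication are second-order definable from the order. A trace $t$ is determined by $t(0)$ and the sets $[q]_t\cap\mathbb N_+$. Hence $\Psi$ can be written as a second-order sentence over $(\mathbb N_+,\le)$ that accesses $S$ only through the atoms $\mathrm{Tr}_\sigma$, with $B_q$ the complement of $A_q$.

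Next we remove relation variables of arity greater than one. Given sets $D_0,\dots,D_L\subseteq\mathbb N_+$, define a relation on $\mathbb N_+$ by

$$R(b,i)\quad\text{iff}\quad b\in D_j\text{ and }(i+j,b)\in E\text{ for some }j\le L.$$

Let $\mathit{good}$ be the first-order statement that $R$ is the graph of a partial function $f$, and that every pair in $\mathbb N_+^2$ equals $(f(b),f(b'))$ for consecutive elements $b<b'$ of its domain. If $E$ is $L$-adequate, the sets $D_j=\{b_n:a_n=i_n+j\}$ make $\mathit{good}$ true.

If $\mathit{good}$ holds, then $b\mapsto(f(b),f(b'))$ is a definable partial surjection onto $\mathbb N_+^2$. Iterating it gives definable partial surjections $\pi_r$ from $\mathbb N_+$ onto $\mathbb N_+^r$. Every $r$-ary relation is the image of a set under $\pi_r$. So we can replace relation variables by set variables, and obtain a monadic sentence $\Psi'$ that is equivalent to $\Psi$ whenever $\mathit{good}$ holds. The sentence $\exists D_0\cdots\exists D_L(\mathit{good}\wedge\Psi')$ satisfies 1 and 2.

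Finally, $A\subseteq B$ is expressed by $\forall C(\mathrm{Meet}(C,A)\to\mathrm{Meet}(C,B))$, and singletons are definable from inclusion. Replace number variables by singleton variables. Membership, order and $E$ then become $\mathrm{Meet}$, $\mathrm{Le}$ and $\mathrm{Link}$, where trivial atoms $i\le i$ are dropped. ∎

### 4.3 Translating second-order properties

**Lemma 4.3.** *From $L$ and a second-order property $\Psi$ one can compute a number $k$ with the following property. From any bank for $P$ of delay $L$ and size at least $k$, with region $\gamma$, one can compute an LTL(∼)-formula $\langle\Psi\rangle$ such that*

$$T\models\langle\Psi\rangle\quad\text{iff}\quad\Psi(T_{\neg\gamma})$$

*for every team $T$ that covers $P_\gamma$. If the bank uses only $\mathsf F$, then so does $\langle\Psi\rangle$.*

*Proof.* Take $\chi$ from Lemma 4.2, with every quantifier binding its own variable, and let $k$ be the number of variables. Assign to each variable $A$ its own pair of registers $(\rho_A^0,\mu_A^0),(\rho_A^1,\mu_A^1)$. Let $(\rho,\alpha,\beta)$ be the link. If both registers of $A$ have the same content, we call it the *value* of $A$.

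*Comparing a variable with a trace.* Let $\nu,\theta$ be classical, where $\nu$ excludes $\rho^0_A$ and $\rho^1_A$. Define

$$\mathit{hit}(A,\nu,\theta)=\bigsqcup_{\varepsilon\in\{0,1\}}\Big[(\nu\hookrightarrow\neg\mathsf F\mu_A^\varepsilon)\wedge\exists^1_{\rho_A^\varepsilon}\Big((\nu\vee\rho_A^\varepsilon)\hookrightarrow\mathsf F\big(\exists^1\mu_A^\varepsilon\wedge\exists^1(\neg\mu_A^\varepsilon\wedge\theta)\big)\Big)\Big].$$

Suppose that $S_\nu=\{t\}$ and that $A$ has a value in $S$. We claim that $S\models\mathit{hit}(A,\nu,\theta)$ iff this value intersects $[\theta]_t$.

The first conjunct says that $t$ never satisfies $\mu^\varepsilon_A$, which is true for at least one $\varepsilon$. Fix such an $\varepsilon$. The second conjunct selects a trace $r$ of the register and passes to the team $\{r,t\}$. At time $i$, the formula $\exists^1\mu_A^\varepsilon$ holds iff $i\in[\mu_A^\varepsilon]_r$. In that case only $t^i$ can witness $\exists^1(\neg\mu_A^\varepsilon\wedge\theta)$, and it does so iff $i\in[\theta]_t$. This proves the claim.

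*Atoms.* Let $\nu_\sigma$ be the conjunction of $\neg\gamma$ and the literals that describe the label $\sigma$. Put

$$
\begin{aligned}
\mathrm{Meet}(A,B)^*&=\exists^1_{\rho_B^0}\,\mathit{hit}(A,\rho_B^0,\mu_B^0),\\
\mathrm{Le}(A,B)^*&=\exists^1_{\rho_B^0}\,\mathit{hit}(A,\rho_B^0,\mathsf F\mu_B^0),\\
\mathrm{Link}(A,B)^*&=\exists^1_{\rho}\big(\mathit{hit}(A,\rho,\alpha)\wedge\mathit{hit}(B,\rho,\beta)\big),\\
\mathrm{Tr}_\sigma((A_q,B_q)_q)^*&=\exists^1_{\nu_\sigma}\bigwedge_{q\in\Phi}\big({\sim}\mathit{hit}(A_q,\nu_\sigma,\neg q)\wedge{\sim}\mathit{hit}(B_q,\nu_\sigma,q)\big).
\end{aligned}
$$

By the claim, each formula holds in $S$ iff its atom holds of the values of the variables, the team $S_{\neg\gamma}$, and the content of the link.

*Connectives and quantifiers.* Translate conjunction and negation by $\wedge$ and ∼. The formula

$$\mathit{eq}_A=(\rho_A^0\vee\rho_A^1)\hookrightarrow\mathsf G\big(\exists^1\mu_A^0\Leftrightarrow\exists^1\mu_A^1\big)$$

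says that the two registers of $A$ have equal contents. Indeed, a trace of one register satisfies its own $\mu$ at some time, and hence never satisfies the other. Put

$$(\exists A\,\xi)^*=\exists^\subseteq_{\rho_A^0\vee\rho_A^1}(\mathit{eq}_A\wedge\xi^*).$$

When this quantifier is reached, no trace has yet been removed from the registers of $A$. Keeping one suitable trace per element in each register, we can give $A$ any value in $\wp\mathbb N_+$. No other values are possible. The other registers, the link and $T_{\neg\gamma}$ are unaffected.

By induction, $\chi^*$ holds in a team obtained from $T$ by shrinking the link iff $\chi$ holds of $T_{\neg\gamma}$ and the remaining content of the link. By Definition 4.1, the link can be shrunk so that its content is $L$-adequate. Lemma 4.2 therefore shows that $\langle\Psi\rangle=\exists^\subseteq_\rho\chi^*$ is as required. ∎

## 5 From Third-Order Arithmetic to LTL(∼)

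**Definition 5.1.** A set $P$ of inputs is *rich* if there are

- pairwise disjoint arithmetical sets $\Gamma_1,\dots,\Gamma_4$ that are spacious for $P$, and
- an arithmetical injection $e\colon\Sigma^\omega\times\mathbb N\times\{0,1\}\to P\setminus(\Gamma_1\cup\dots\cup\Gamma_4)$.

**Theorem 5.2.** *Let $P$ be rich. From a third-order property $\Psi$ one can compute an LTL(∼)-formula $\varphi$ such that $T\models\varphi$ iff $\Psi(T)$, for all teams $T$ that cover $P$. If the banks use only $\mathsf F$, then so does $\varphi$.*

We prove this in the next two subsections. For a team $Y$ and a set $Z$ of inputs, let $Y|Z$ consist of the traces of $Y$ with input in $Z$, and let $Y-Z$ consist of the others.

The inputs $e(\cdot,j,\cdot)$ form *slot $j$*. The slot is *blank* in a team $S$ if all of them occur in $S$. It *stores* the team $Y$ if, for every trace $s$,

- $e(s,j,1)$ occurs in $S$ iff $s\in Y$, and
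- $e(s,j,0)$ occurs in $S$ iff $s\notin Y$.

### 5.1 Storing a team inside itself

For a team $Y$, define

$$Z_Y=\Gamma_3\cup\Gamma_4\cup\{e(s,0,0):s\in Y\}\cup\{e(s,0,1):s\notin Y\}.$$

If $T$ covers $P$, then slot $0$ of $T-Z_T$ stores $T$ itself, and all other slots are blank. We want to force the split of $T$ into $T-Z_T$ and $T|Z_T$ by conditions that each half can check alone.

For $\varepsilon\in\{0,1\}$ let $Y_\varepsilon(S)=\{s: e(s,0,\varepsilon)\text{ occurs in }S\}$. Define four properties of a team $S$:

$$
\begin{aligned}
C_i\ (i=1,2)&:\quad S-\Gamma_i=(Y-Z_Y)-\Gamma_i,&&\text{where }Y=Y_1(S);\\
C_i\ (i=3,4)&:\quad S-\Gamma_i=(Y|Z_Y)-\Gamma_i,&&\text{where }Y=Y_0(S).
\end{aligned}
$$

The range of $e$ avoids $\Gamma_i$, so $C_i$ depends only on $S-\Gamma_i$. The team $Y$ is defined from $S$ and need not be quantified, so $C_i$ is a second-order property.

**Lemma 5.3.** *Let $T$ cover $P$, and let $T=S\cup S'$. Then $S$ satisfies $C_1,C_2$ and $S'$ satisfies $C_3,C_4$ if and only if $S=T-Z_T$ and $S'=T|Z_T$.*

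*Proof.* If $S=T-Z_T$ and $S'=T|Z_T$, then $Y_1(S)=T=Y_0(S')$, and the four properties follow.

Conversely, let $Y=Y_1(S)$ and $Y'=Y_0(S')$. Since $\Gamma_1$ and $\Gamma_2$ are disjoint, $C_1$ and $C_2$ together give $S=Y-Z_Y$. Likewise $S'=Y'|Z_{Y'}$.

Let $s\in Y$. The input $e(s,0,0)$ occurs in $T$, because $T$ covers $P$. It lies in $Z_Y$, so it does not occur in $S$. It therefore occurs in $S'$ and lies in $Z_{Y'}$, which means $s\in Y'$. If $s\notin Y$, the same argument with $e(s,0,1)$ gives $s\notin Y'$.

Hence $Y=Y'$, and $T=S\cup S'=(Y-Z_Y)\cup(Y|Z_Y)=Y$. ∎

### 5.2 Third-order quantifiers

*Proof of Theorem 5.2.* Let $\Psi$ have the form (1). For $1\le j\le n$, let $W_j$ say that each of the slots $0,\dots,j$ stores some team and that the slots $j+1,\dots,n$ are blank. A slot stores some team iff, for every $s$, exactly one of its two inputs for $s$ occurs. Let $\Theta'$ be obtained from $\Theta$ by replacing each atom $s\in\mathfrak a_j$ with "$e(s,j,1)$ occurs". Both $W_j$ and $\Theta'$ are second-order properties that depend only on $S-\Gamma_1$.

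For $i=1,\dots,4$ choose a bank with region $\gamma_i$ inside $\Gamma_i$ that is large enough for $C_i$. Make the first bank also large enough for $\Theta'$ and all $W_j$. These properties mention the fixed sets $\Gamma_i$ but not the banks, so the choice is not circular.

Apply Lemma 4.3, using bank $i$ for $C_i$ and bank 1 for the other properties. Each property ignores the traces in the region of its bank. So its translation holds in $S$ iff the property holds of $S$ itself, provided that $S$ covers $P_{\gamma_i}$ for the bank $i$ in question.

Define $\psi_n=\langle\Theta'\rangle$ and, for $j=n,\dots,1$,

$$
\psi_{j-1}=\begin{cases}\exists^\subseteq_{\neg\gamma_1}(\langle W_j\rangle\wedge\psi_j)&\text{if }Q_j=\exists,\\[2pt] \forall^\subseteq_{\neg\gamma_1}(\langle W_j\rangle\Rightarrow\psi_j)&\text{if }Q_j=\forall.\end{cases}
$$

Suppose that $S$ covers $P_{\gamma_1}$, its slots $0,\dots,j$ store $A_0,\dots,A_j$, and its slots $j+1,\dots,n$ are blank. We claim that

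$$S\models\psi_j\quad\text{iff}\quad Q_{j+1}\mathfrak a_{j+1}\cdots Q_n\mathfrak a_n\,\Theta(A_0,\dots,A_j,\mathfrak a_{j+1},\dots,\mathfrak a_n).\tag{2}$$

This is clear for $j=n$. For $j<n$, the quantifier in $\psi_j$ keeps all of $S_{\gamma_1}$. A subteam that satisfies $W_{j+1}$ still stores $A_0,\dots,A_j$, since in each of these slots only one input per trace $s$ is left, and it must survive. Moreover, any team can be stored in slot $j+1$ by deleting all traces with the unwanted inputs. So (2) follows by downward induction.

Finally, let

$$\varphi=\big(\neg\gamma_3\wedge\neg\gamma_4\wedge\langle C_1\rangle\wedge\langle C_2\rangle\wedge\psi_0\big)\ \vee\ \big(\neg\gamma_1\wedge\neg\gamma_2\wedge\langle C_3\rangle\wedge\langle C_4\rangle\big).$$

Let $T$ cover $P$, and suppose that a split $T=S\cup S'$ witnesses $T\models\varphi$. Then $S'$ has no trace in banks 1 and 2, so $S$ contains all traces of $T$ in those banks. Likewise $S'$ contains all traces of $T$ in banks 3 and 4. Thus every $\langle C_i\rangle$ has its intended meaning, and Lemma 5.3 gives $S=T-Z_T$. This team stores $T$ in slot $0$ and has all other slots blank. By (2), $\Psi(T)$ holds.

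Conversely, suppose $\Psi(T)$. The team $T-Z_T$ avoids $\Gamma_3\cup\Gamma_4$ and contains $T|(\Gamma_1\cup\Gamma_2)$. For $T|Z_T$ the roles of these two sets are exchanged. By Lemma 5.3 and (2), this split witnesses $T\models\varphi$. ∎

### 5.3 Input-complete teams

To show richness we need an injection $e$. Fix words $u,v,w$ with $|v|=|w|=d$ and $v\ne w$. Call position $i$ a *defect* of an input $t$ if $t(i)\ne t(i+d)$.

Encode $(s,j,\varepsilon)$ as the binary word $\varepsilon1^j0$ followed by fixed-length codes of the letters of $s$. Replace each $0$ by $vvw$ and each $1$ by $vww$, and put $u$ in front. This defines an arithmetical injection $e$ into $u\{v,w\}^\omega$, and every value of $e$ has infinitely many defects. So to prove $u\{v,w\}^\omega$ rich, it suffices to find four disjoint arithmetical spacious sets whose members have finitely many defects.

**Lemma 5.4.** *For $I=\{p\}$, the set $P=0\{0,1\}^\omega$ is rich, with banks that use only $\mathsf F$.*

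*Proof.* Take $u=v=0$ and $w=1$, so that defects are alternations of $p$. Let

$$\eta_0^+=p,\quad\eta_0^-=\neg p,\quad\eta^+_{r+1}=p\wedge\mathsf F\eta_r^-,\quad\eta^-_{r+1}=\neg p\wedge\mathsf F\eta_r^+.$$

Then $\eta_r^+\vee\eta_r^-$ says that there are at least $r$ alternations. Hence "exactly $r$ alternations" is expressed by a formula $\lambda_r$ that uses only $\mathsf F$. For $r\ge4$ put

$$\rho_r=\neg p\wedge\lambda_r,\qquad \mu_r=\lambda_{r-1}\wedge\begin{cases}\mathsf{FG}p&r\text{ odd},\\ \mathsf{FG}\neg p&r\text{ even}.\end{cases}$$

On a trace that satisfies $\rho_r$, the formula $\mu_r$ holds exactly on the second maximal constant block. This block can be any $\{i\}$ with $i\ge1$. So $(\rho_r,\mu_r)$ is a register, and $\mathsf F\mu_r\wedge\mathsf F\mu_{r+1}$ is unsatisfiable.

Similarly, $(\rho_r,\lambda_{r-1},\lambda_{r-3})$ is a link of delay $0$, since the second and fourth blocks can be any $\{a\}$ and $\{b\}$ with $a\ge1$ and $b\ge a+2$.

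For $j=1,\dots,4$, let $\Gamma_j$ consist of the inputs whose number of alternations is finite and congruent to $2j$ or $2j+1$ modulo $8$. A bank of size $k$ in $\Gamma_j$ uses the registers $r=8c+2j$ and $r+1$ as its $c$-th pair, for $c=1,\dots,k$, and the link with $r=8(k+1)+2j$. ∎

*Proof of Theorem 1.1.* The inclusion of 3 in 2 is trivial, and that of 2 in 1 is Theorem 2.1.

Given a third-order property, Theorem 5.2 and Lemma 5.4 provide $\varphi_0\in\mathrm{LTL}(\sim,\mathsf F)$ that defines it on the teams covering $0\{0,1\}^\omega$. Exchanging the roles of $p$ and $\neg p$ in the lemma provides $\varphi_1$ for $1\{0,1\}^\omega$. An input-complete team covers $1\{0,1\}^\omega$ if it satisfies $p$, and covers $0\{0,1\}^\omega$ otherwise. So $(p\wedge\varphi_1)\sqcup({\sim}p\wedge\varphi_0)$ is the required formula. ∎

### 5.4 Inputs generated by a finite structure

We now allow $\mathsf X$. For fixed $d$, the classical formula $\delta=\bigvee_{q\in I}\neg(q\leftrightarrow\mathsf X^dq)$ detects a defect. Put $\zeta_0=\top$ and $\zeta_{r+1}=\mathsf F(\delta\wedge\mathsf X\zeta_r)$, so that $\zeta_r$ asserts at least $r$ defects. The formula

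$$\kappa_r=\delta\wedge\zeta_r\wedge\neg\zeta_{r+1}$$

marks the $r$-th defect from the end. It holds at no more than one position of *any* trace.

**Lemma 5.5.** *Let $v,x,w,z$ have length $d\geq1$, and let $|y|$ be a positive multiple of $d$. Suppose that $x\ne v$ and that $w$ is not a prefix of $y$. Then all inputs*

$$t_{n,m}=uv^{n+1}xw^{m+1}yz^\omega\qquad(n,m\ge0)$$

*have the same number $N$ of defects at positions $\ge|u|$. The set of all inputs with exactly $N$ such defects is spacious for $\{t_{n,m}:n,m\ge0\}$.*

*Proof.* Cut $t_{n,m}$ after $u$ into blocks of length $d$. Defects occur only in blocks that differ from their successor, so they form two groups. The first begins in the last copy of $v$ and may extend into $x$. The second begins in the last copy of $w$ and may extend into $y$. Both groups are non-empty, and their shapes do not depend on $n$ or $m$.

Let $N'$ be the size of the second group, and put $\alpha=\kappa_N$ and $\beta=\kappa_{N'}$. There are constants $a_0\ge0$ and $g>0$ such that

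$$[\alpha]_{t_{n,m}}=\{a_0+dn\},\qquad[\beta]_{t_{n,m}}=\{a_0+dn+g+dm\}.$$

Let $L=a_0+d$ and $\theta=\mathsf X^{|u|}(\zeta_N\wedge\neg\zeta_{N+1})$. For $0\le c<2k$ define

$$\mu_c=\bigvee_{j<L}\mathsf X^j\big(\alpha\wedge\mathsf X^{g+d(cL+j)}\beta\big),\qquad\rho_c=\theta\wedge\neg\mu_c\wedge\mathsf F\mu_c.$$

Any trace has at most one position with $\alpha$ and one with $\beta$, and their distance determines $c$ and $j$. So a trace satisfies $\mathsf F\mu_c$ for at most one $c$, and then satisfies $\mu_c$ at exactly one position.

Given $i\ge1$, take the least $n$ with $a_0+dn\ge i$, and let $j=a_0+dn-i<L$. Then $t_{n,cL+j}$ satisfies $\mu_c$ exactly at $i$. Thus the $(\rho_c,\mu_c)$ are mutually exclusive registers, and they can be paired arbitrarily.

Finally, $\rho=\theta\wedge\bigwedge_{c<2k}\neg\mathsf F\mu_c$ holds of all $t_{n,m}$ with $m\ge2kL$. Hence $(\rho,\alpha,\beta)$ is a link of delay $L$. ∎

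*Proof of Theorem 1.2.* If $T(\mathcal K)$ is uncountable, then it contains a set $P=u\{v,w\}^\omega$ as in Lemma 2.2. For $j=1,\dots,4$, apply Lemma 5.5 to the inputs

$$uv^{n+1}wv^{m+1}(wv)^jv^\omega.$$

They have $(2j+2)\Delta$ defects after $u$, where $\Delta>0$ is the Hamming distance of $v$ and $w$. The four resulting spacious sets are therefore disjoint. So $P$ is rich, and Theorem 5.2 applies.

Now let $P=T(\mathcal K)$ be countable, and view it as a team over $\Phi$. Let $t^\star$ be a trace that encodes on one proposition the characteristic sequence of the true sentences of second-order arithmetic. This trace is definable in third-order arithmetic. By Tarski's theorem it is not definable in second-order arithmetic, and in particular $t^\star\notin P$.

Suppose that $\varphi$ defines the third-order property $t^\star\in T$ on the teams covering $P$. Then $t^\star$ is the unique $t\notin P$ with $P\cup\{t\}\models\varphi$. As $P$ has a computable enumeration, Theorem 2.1(2) turns this into a second-order definition of $t^\star$, a contradiction. ∎

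## 6 Model Checking a Fixed Structure

We prove Theorem 1.3 along the cases of Lemma 2.2. Propositions that do not occur in $\mathcal K$ can be replaced by $\bot$. For the lower bounds we take $I=\Phi$ to be the propositions of $\mathcal K$.

### 6.1 The undecidable cases

In case 1, the upper bound follows from Theorem 2.1(1), since $T(\mathcal K)$ is definable. For the lower bound, the proof of Theorem 1.2 shows that $T(\mathcal K)$ contains a rich set. Apply Theorem 5.2 to *sentences* of third-order arithmetic.

In case 2 with $h\ge3$, the upper bound follows from Theorem 2.1(2) and a computable enumeration of $T(\mathcal K)$. By Lemma 2.2, $T(\mathcal K)$ contains a family $t_{n,m}$ as in Lemma 5.5, and so has computable banks of every size. Lemma 4.3, applied to sentences of second-order arithmetic, gives the lower bound.

### 6.2 The decidable cases

If $h=1$, then $T(\mathcal K)$ consists of finitely many ultimately periodic traces. Their suffixes form a fixed finite set. Evaluating all subformulas on all subsets of this set takes polynomial time.

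Let $h=2$. We use that the monadic second-order theory S1S of $(\mathbb N,<)$ is TOWER-complete under elementary reductions [2, 14, 16]. So is the truth of closed prenex formulas $Q_1q_1\cdots Q_kq_k\,\theta$ of quantified LTL, which is intertranslatable with S1S [15].

*Upper bound.* The team $T(\mathcal K)$ is a union of $m$ families $u_sv_s^*x_sz_s^\omega$. Name a trace of family $s$ by the position $j$ at which $x_s$ begins. The label of this trace at time $i$ depends only on whether $i<j$, and on $i$ and $i-j$ up to a fixed threshold and modulus. It is therefore S1S-definable from $i$ and $j$, and so is the set of names of each family.

By induction on $\varphi$, construct an S1S-formula $\varphi^\circ(A_1,\dots,A_m,i)$ saying that $\varphi$ holds of the $i$-th suffixes of the traces named in $A_1,\dots,A_m$. Propositions quantify over names, $\neg$ over singletons, and temporal operators over $i$. The connectives $\wedge$ and ∼ are Boolean. For $\vee$, quantify two tuples of sets whose union is $(A_1,\dots,A_m)$. This is correct even if several names yield the same suffix, since a split lifts to names by taking preimages. The translation is computable in polynomial time.

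*Lower bound.* The team $T(\mathcal K)$ contains the traces $uv^{n+1}xw^\omega$, where $v,x,w$ have length $d$ and $x\neq v$. As in Lemma 5.5, some formula $\alpha=\kappa_N$ holds on the $n$-th of these exactly at position $a_0+dn$.

Associate with a team $S$ the binary word $\omega_S$ that has a $1$ at $i$ iff $S^i\models\exists^1\alpha$. It has two properties.

- Every trace satisfies $\alpha$ at most once. So the words of the subteams of $S$ are exactly the words that lie pointwise below $\omega_S$.
- Every LTL-property of $\omega_S$ is expressible on $S$. Use $\exists^1\alpha$ as the atom, and use $\wedge$ and ∼ as the Boolean connectives.

Let $Q_1q_1\cdots Q_kq_k\,\theta$ be given. A *cell* with bit $\varepsilon$ is the word $\varepsilon0^{d-1}$. A *frame* is a sequence of $3k+4$ cells with bits

$$1110\;c_1\,0\;c_2\,0\cdots c_k\,0,\qquad c_1,\dots,c_k\in\{10,01,11\}.$$

A *stage-$j$ word* is $0^{a_0}$ followed by infinitely many frames, in all of which $c_1,\dots,c_j\ne11$ and $c_{j+1}=\dots=c_k=11$. For $l\le j$, it makes $q_l$ true at time $n$ iff $c_l=10$ in the $n$-th frame.

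Let $\mathit{start}$ say that the current position and those $d$ and $2d$ steps ahead carry a $1$. In a stage-$j$ word, this holds exactly at the beginnings of frames. Hence stage-$j$ words are defined by an LTL-formula $\mathit{stage}_j$. It requires the prefix $0^{a_0}$, then $\mathit{start}$, and that every $\mathit{start}$ begins a correct frame followed by another $\mathit{start}$.

On stage-$k$ words, $\theta$ is expressed by an LTL-formula $\theta'$. It moves to position $a_0$, reads $q_l$ at offset $(3l+1)d$, replaces $\mathsf X$ by $\mathsf X^{(3k+4)d}$, and relativises the other temporal operators to $\mathit{start}$.

The unique stage-$0$ word lies below $\omega_{T(\mathcal K)}$. The stage-$j$ words below a given stage-$(j-1)$ word keep its values of $q_1,\dots,q_{j-1}$ and realise all possible values of $q_j$. Put $\xi_k=\theta'$. Let $\xi_{j-1}$ be $\exists^\subseteq(\mathit{stage}_j\wedge\xi_j)$ if $Q_j=\exists$, and $\forall^\subseteq(\mathit{stage}_j\Rightarrow\xi_j)$ otherwise. Then the given formula is true iff

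$$T(\mathcal K)\models\exists^\subseteq(\mathit{stage}_0\wedge\xi_0).$$

This is a polynomial-time reduction, and the proof of Theorem 1.3 is complete. ∎

## 7 Conclusion

On systems with one free input bit, splitting, Boolean negation and the modality $\mathsf F$ define exactly the third-order hyperproperties. The known arithmetical upper bound is thus an exact description of the logic on these systems, and explicit quantifiers over traces, propositions or sets of traces add nothing to it. For finite systems, the growth of the trace set alone decides the complexity. Model checking is decidable precisely when this growth is at most linear.

Some questions remain. We have no characterisation of the expressive power on arbitrary teams, where Section 3 shows that even two traces behave differently from the classical case. Our banks rely on periodic patterns, and we do not know whether every infinite-state system with uncountably many traces is as hard as third-order arithmetic. Finally, our formulas nest ∼ without bound. It would be interesting to know which hyperproperties are captured at each fixed depth of negation.
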